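\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ST}{\overline{\operatorname{ST}}}
\newcommand{\nd}{\,|\,}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

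\title[Admissible $A_r$-stable curves]{Admissible $A_r$-stable curves:\\
a short proof of relative completeness and maximality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gori, Modin and Pernice introduced the substack $\cU_{g,n}^r$ of admissible
curves in the stack $\cM_{g,n}^r$ of $A_r$-stable curves. They showed that the
inclusion is $\Theta$- and $\mathsf S$-complete, and that for $r\le 2g-5$ no
larger open substack has a separated good moduli space. We give a short proof of
both statements. It needs no classification of automorphism groups and no
decomposition of the tangent spaces of $\cM_{g,n}^r$, and it replaces the
combinatorial analysis of hyperelliptic chains by the choice of one chain of
extremal weight. We also prove openness, which requires a small addition to the
definition in some cases with $n=0$ and $r\ge g+2$.
\end{abstract}

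\maketitle
\tableofcontents

\section{Introduction}

In characteristic zero, the existence of a separated good moduli space is
governed by two valuative criteria, $\Theta$-completeness and
$\mathsf S$-completeness \cite{AHLH}. The papers \cite{GMP1,GMP2,GMP3} apply
these criteria to the stack $\cM_{g,n}^r$ of $A_r$-stable curves. Removing certain
hyperelliptic tails, hyperelliptic chains and self-attached hyperelliptic curves
leaves the stack $\cU_{g,n}^r$ of \emph{admissible} curves, which has a proper
good moduli space for $r\le5$ \cite{GMP3}. The purpose of this paper is to give a
simpler proof of the main result of \cite{GMP2}.

\begin{maintheorem}[Gori--Modin--Pernice]
The inclusion $\cU_{g,n}^r\subset\cM_{g,n}^r$ is an open embedding, and it is
$\Theta$-complete and $\mathsf S$-complete. If $g\ge2$ and $r\le 2g-5$, then every
open substack of $\cM_{g,n}^r$ that contains $\cU_{g,n}^r$ and admits a separated
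good moduli space is equal to $\cU_{g,n}^r$.
\end{maintheorem}

One point in the definition needs care. Suppose that $n=0$ and that some odd
$h\le 2g-3$ satisfies $g<h<r$. Then the locus of \cite[Definition~3.4]{GMP2} is not
open, because a self-attached hyperelliptic curve can acquire a rational component
on only one side of its $A_h$-singularity. We exclude these limits as well, which
amounts to passing to the interior. For all other $(g,n,r)$, in particular if $n>0$
or $r\le5$, nothing changes. Our proof also gives the valuative criteria and the
maximality for the locus as originally defined, see Remark~\ref{rem:printed}.

\subsection*{Families of curves over $\Theta_R$ and $\ST_R$}
Restricting a family over $\Theta_R$ or $\ST_R$ to the two coordinate axes gives two
equivariant one-parameter deformations of a curve $C$ with a $\Gm$-action. We call
them \emph{legs}. For completeness of the inclusion, we must show that if $C$ is not
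admissible, then neither is the general fibre of one of the legs.

A single comparison of weights in $H^0$ and $H^1$ shows that a double cover of $\bA^1$
inside $C$ survives along a leg of the right sign (Lemma~\ref{lem:pieces}). This
treats tails, bridges and self-attached curves together. The remaining danger is that
the leg smooths a node at the end of a tail or chain. In that case the absolute value
of the weight does not decrease across the node. So if we start from a tail or chain
of \emph{extremal weight}, we meet no tail or chain of the opposite sign beyond the
node, and the one we started from simply grows.

For maximality we use one explicit degeneration and two consequences of the existence
of a good moduli space: a curve with two legs of different weights in the substack
lies in it, and a singularity of negative weight cannot become worse.

\subsection*{Relation with previous works}
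To our knowledge, the only earlier proof is that of \cite{GMP2}, which is quoted in
\cite{GMP3}. It builds on the classification of stabilizers, equivariant deformation
spaces and isotrivial degenerations in \cite{GMP1}. It linearizes the stack by the
local structure theorem, and then solves a linear and a cyclic system of inequalities
\cite[Appendix~A]{GMP2}. None of these steps is needed here, and we use no result of
\cite{GMP1,GMP2,GMP3}. In particular, curves with non-reductive automorphism group
need no separate treatment. Apart from standard facts, our inputs are listed in
Theorem~\ref{thm:quoted}.

We do borrow several ideas. Lemma~\ref{lem:twolegs} is a form of
\cite[Proposition~2.12]{GMP1} that avoids linearization. The plan for maximality,
namely to worsen an $A_m$-singularity to $A_{m+1}$ and to reduce other cases to nodal
attachments, comes from \cite[Section~3]{GMP2}, and most of our test curves are variants
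of those used there. The role of weights in deforming singularities goes back to
Pinkham \cite{Pin}. Chains, rosaries and atoms come from \cite{HH,AFSW}, and our proof
of openness follows the analysis of limits of chains in \cite[Section~2]{AFSW}.
Construction~\ref{con:deg} is of a familiar kind, compare \cite{vdW},
\cite[Section~4.4]{GMP1} and \cite{TV}. The new ingredients are the extremal argument,
the uniform Lemma~\ref{lem:pieces}, and the removal of $A_r$-attachments in one step in
Lemma~\ref{lem:maxchains}.

\subsection*{Outline of the paper}
Section~\ref{sec:curves} contains the general lemmas. In Section~\ref{sec:adm} we
define admissible curves and prove openness (Proposition~\ref{prop:open}) and maximality
(Theorem~\ref{thm:max}). Section~\ref{sec:complete} proves the valuative criteria
(Theorem~\ref{thm:complete}). It uses only Sections~\ref{sub:pieces} and
\ref{sub:local} and Definition~\ref{def:adm}.

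\section{$A_r$-stable curves and their equivariant families}\label{sec:curves}

We work in characteristic zero. Our statements can be checked on geometric points, so
curves are defined over an algebraically closed field $\kk$, which we enlarge when
necessary.

An \emph{$A$-curve} is a reduced projective curve whose singular points are of type
$A_m$, that is, formally $y^2=x^{m+1}$. We call such a point \emph{odd} or \emph{even}
according to $m$. An odd point has two branches, and is \emph{separating} if normalizing
it disconnects the curve. A connected $A$-curve with distinct smooth markings
$p_1,\dots,p_n$ is \emph{$A$-stable} if $\omega(\sum p_i)$ is ample, and
\emph{$A_r$-stable} if moreover only types $m\le r$ occur. Write $\cM=\cM_{g,n}^r$ for the
finite type stack of $A_r$-stable curves of arithmetic genus $g$.

For a dvr $R$ with uniformizer $\pi$, put
\[
\Theta_R=[\Spec R[s]/\Gm],\qquad \ST_R=[\Spec (R[s,s']/(ss'-\pi))/\Gm],
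\]
where $s$ and $s'$ have weights $1$ and $-1$. Each has a unique closed point $0$. A stack
is \emph{$\Theta$-complete}, resp.\ \emph{$\mathsf S$-complete}, if every map to it from
$\Theta_R\setminus0$, resp.\ $\ST_R\setminus0$, extends uniquely over $0$. An inclusion
$\cU\subset\cM$ has the corresponding property if every map from $\Theta_R$, resp.\ $\ST_R$,
to $\cM$ that sends the complement of $0$ into $\cU$ also sends $0$ into $\cU$.

A connected $A$-curve is \emph{hyperelliptic} if it has an involution with finite fixed
locus whose quotient is a nodal curve of genus $0$.

\begin{theorem}\label{thm:quoted}
\begin{enumerate}
\item[(a)] \cite[Theorem~2.2]{Per1} For $g\ge2$ we have $\cM\simeq[X/\GL_N]$ with $X$ smooth
and quasi-projective. In particular $\cM$ has affine diagonal.
\item[(b)] \cite{Per2} For $g\ge2$, forgetting the involution is a closed immersion of the
stack of unpointed hyperelliptic $A_r$-stable curves into $\cM_{g,0}^r$. Thus in a family of
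unpointed $A$-stable curves over a dvr, a hyperelliptic involution of the generic fibre
extends and is hyperelliptic on the special fibre.
\item[(c)] \cite[Theorem~A]{AHLH} A finite type stack with affine diagonal that admits a
separated good moduli space is $\Theta$-complete and $\mathsf S$-complete.
\end{enumerate}
\end{theorem}

Part (b) is used only for openness, and parts (a) and (c) only for maximality.

\subsection{Gluing and hyperelliptic pieces}\label{sub:pieces}
We use three standard operations.

\emph{Deforming.} Deformations of the singular points of an $A$-curve can be prescribed
independently, since the local-to-global obstruction lies in an $H^2$. In particular a
connected pointed $A$-curve deforms to a general smooth pointed curve.

\emph{Gluing.} Inside its normalization, the local ring of an $A_m$-point is
$\kk[u]+\mathfrak c$. For even $m$, the ideal $\mathfrak c$ consists of the functions of order
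at least $m$, and $u$ has order $2$. For odd $m$, it consists of the functions of order at
least $(m+1)/2$ on both branches, and $u$ has order $1$ on both. We may take the
\emph{gluing datum} $u$ to be polynomial in given local parameters. The same formula glues one
or two smooth sections of a family to a section of $A_m$-points. So we may cut a curve at some
singular points, deform the parts independently, and glue again.

\emph{Contracting.} A smooth rational component of a fibre that meets the rest only in nodes,
and carries at most two nodes and markings in total, can be contracted in the family
\cite{Knu}. A $\Gm$-action descends to the contraction.

\begin{definition}
A \emph{piece of type $m\ge-1$} in a pointed $A$-curve $C$ is an open subset $H$ without
markings that is isomorphic to an affine curve $y^2=f(x)$ with $\deg f=m+1$. It completes to a
double cover $\widehat H\to\bP^1$ that is smooth along the fibre $E$ over $\infty$ and has
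arithmetic genus $\lfloor m/2\rfloor$. The points of $E$ are branches of $C$, called the
\emph{ends} of $H$. If $m$ is even there is one end, of multiplicity $e=2$ in $E$. If $m$ is odd
there are two, of multiplicity $e=1$.
\end{definition}

\begin{example}\label{ex:large}
Let $n=0$ and let $q$ be an $A_h$-point of $C\in\cM$. If $C\setminus q$ is a piece of type $m$,
the genus formula gives $m+h=2g$.

If $h\ge2g$, or if $h=2g-1$ and $q$ is non-separating, then $C\setminus q$ is always a piece.
Indeed, the connected components of the normalization at $q$ have genus $0$. By stability, this
normalization is a line, two disjoint lines, or two lines meeting in a node, and each line
contains a point over $q$. So we can take $f$ to be $x$, $x^2-1$, $1$ or $x^2$.
\end{example}

\begin{example}\label{ex:twisted}
Let $m\ge4$. Create an $A_m$-point at the origin of one or two copies of $\Spec\kk[z]$, using
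$u=z^2+z^3$ or $u=(z,z+z^2)$. No nonzero function of the form $cz+c'z^2$, resp.\ $(cz,c'z)$, lies
in $\kk[u]+\mathfrak c$. Hence the resulting affine curve is not a piece. We call this gluing
\emph{twisted}.
\end{example}

\subsection{Local geometry: weights and legs}\label{sub:local}
A \emph{$\Gm$-curve} is a curve $C\in\cM$ with a $\Gm$-action fixing the markings. The
\emph{weight} of a branch at a fixed point is the weight of a local parameter. The weight of a
node is the sum of the weights of its branches. The branches at any other singular point are
tangent, so they have the same weight, which we call the weight of the point. We note two facts.
\begin{enumerate}
\item[(W1)] A branch of weight $b\ne0$ lies on a rational component. The normalization of this
component has exactly one other fixed point, of weight $-b$. By stability, one of the two fixed
points lies over a singular point that is not a node.
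\item[(W2)] Let $q$ be an $A_m$-point of weight $a\neq0$, with $m\ge2$. Its gluing datum can be
taken homogeneous. So the orbits whose closure contains $q$ form a piece $y^2=x^{m+1}$ with ends of
weight $-a$. We call it the \emph{atom} at $q$.
\end{enumerate}

\begin{definition}
A \emph{leg of weight $\eps\in\{1,0,-1\}$} at a $\Gm$-curve $C$ is a $\Gm$-equivariant family in
$\cM$ with central fibre $C$. Its base is $\Spec\kk[t]$ if $\eps=\pm1$ and $\Spec\kk[[t]]$ if
$\eps=0$, and $t$ has weight $\eps$. Its \emph{general fibre} is the geometric generic fibre. For
$\eps=\pm1$ this is the same point of $\cM$ as the fibre at $t=1$. We write $C'\rightsquigarrow C$ if
$C'$ is the general fibre of a leg of weight $1$ at $C$.

A singular point of $C$ \emph{persists} if the leg is formally trivial at that point. It then extends
to an invariant section of singular points of the same type, along which we can normalize the family.
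\end{definition}

Inverting the action changes the sign of all weights, including those of legs.

\begin{lemma}\label{lem:persist}
If a singular point does not persist along a leg of weight $\eps$, then its weight has sign $\eps$.
\end{lemma}

\begin{proof}
The equivariant miniversal deformation \cite{Pin} is $vw=c_0$ for a node, and
$y^2=x^{m+1}+\sum_{i<m}c_ix^i$ otherwise. The weight of each $c_i$ is a positive multiple of the weight
of the point. If the point does not persist, some $c_i$ pulls back to a nonzero element of $t\kk[[t]]$
of the same weight.
\end{proof}

\begin{lemma}\label{lem:pieces}
Consider a leg of weight $\eps\ge0$ at $C$. Let $H\subset C$ be a piece whose ends lie over markings or
singular points and all have weight $-a$, where $a\ge0$ and $a+\eps>0$.
\begin{enumerate}
\item[(i)] Suppose that an end lies over a singular point $q$ that does not persist. Then $q$ is a node,
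and its other branch has weight $b\ge a+\eps$. The second fixed point $q'$ of the rational component $P$
containing this branch is singular, is not a node, and persists. We call $P$ a \emph{pad} of $H$.
\item[(ii)] The general fibre contains a piece of the same type as $H$, whose closure specializes to the
union of $\overline H$ and its pads. Its ends lie over the same markings and singular points as those of
$H$, with $q'$ in place of $q$ in case \textup{(i)}.
\end{enumerate}
\end{lemma}

\begin{proof}
The sign of $-a$ is not $\eps$. By Lemma~\ref{lem:persist}, $q$ is a node and $b-a$ has sign $\eps$. Thus
$b\ge a+\eps>0$. By (W1), $q'$ is a non-nodal singular point of weight $-b<0$, so it persists. This
proves (i).

For (ii), normalize the family along the persistent points in question and contract the pads. The part
containing $H$ becomes an equivariant family $\cH$ with central fibre $\widehat H$ and with invariant
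sections through the ends. Extend $E$ using these sections, and put $L=\cO(E)$ and $M=H^1(\cH,L)$. In the
exact sequence
\[
H^0(\cH,L)\longrightarrow H^0(\widehat H,L)\xrightarrow{\ \partial\ }M\xrightarrow{\ t\ }M
\longrightarrow H^1(\widehat H,L)\longrightarrow0
\]
the map $\partial$ lowers weights by $\eps$.

A pole of order $j$ at an end has weight $ja$. So the weights of $H^0(\widehat H,L)$ are at most $ea$. Since
$H$ is affine, $H^1(\widehat H,L)$ is spanned by the classes of poles of order $j>e$ at the ends, so its
weights are at least $(e+1)a$. The same bound holds for $M$, by the graded Nakayama lemma and $\eps\ge0$. As
$ea-\eps<(e+1)a$, we get $\partial=0$.

Hence the function $x$ lifts to a section $\tilde x$ of $L$. On the central fibre, and therefore on the general
fibre, $L$ is ample and generated by $1$ and $\tilde x$. So the general fibre of $\cH$ is a double cover of
$\bP^1$ with fibre $E$ over $\infty$. It has the same genus and the same number of ends as $\widehat H$.
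\end{proof}

\subsection{Global geometry: degenerations and good moduli spaces}
All the degenerations we need come from one construction.

\begin{construction}\label{con:deg}
In a curve $C$, choose some disjoint pieces $H$ of type at least $2$ whose ends lie over singular points. Choose
also some non-nodal singular points $q$ outside them. Assign positive integer \emph{speeds} $a_H$ and $b_q$. We
require that every non-nodal point $q$ under an end of a chosen $H$ is chosen, with $b_q\ge a_H$.

Cut $C$ at the chosen points and at the ends of the chosen pieces. Spread each $\widehat H$ over $\Spec\kk[t]$ by
\[
y^2=t^{ea(m+1)}f(x/t^{ea}),\qquad a=a_H,
\]
and spread the rest of the curve trivially, putting $a=0$ there. A cut branch with parameter $z_0$ becomes a section
with parameter $z_0/t^a$. (On a piece, take $z_0=1/x$ or $x^{m/2}/y$.) At each branch over a chosen point $q$ with
$a<b=b_q$, blow up the ideal $(z_0/t^a,\,t^{b-a})$. Now every section over $q$ has the parameter $z=z_0/t^b$. If
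$u(z_0)$ is the gluing datum of $q$, of order $d\in\{1,2\}$, glue these sections using $t^{-db}u(t^bz)$. Finally,
glue back the nodes and contract unstable components.

Whenever the central fibre is stable, as it is in each use below, we obtain $C\rightsquigarrow C_0$. In $C_0$:
\begin{itemize}
\item each chosen $H$ has become the atom at a point of the same type and of weight $a_H$;
\item each chosen $q$ has kept its type and has weight $-b_q$;
\item each blow-up has inserted a rational component, joined by a node to the old branch.
\end{itemize}
The action is trivial elsewhere. The homogeneous gluing at an odd non-nodal point of nonzero weight is given by one
nonzero scalar. Rescaling the components removes these scalars, unless such points close up a cycle of components.
\end{construction}

In the next two lemmas, $g\ge2$ and $\cU\subset\cM$ is an open substack with a separated good moduli space.

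\begin{lemma}\label{lem:twolegs}
If a $\Gm$-curve $C$ has two legs of different weights with general fibres in $\cU$, then $C\in\cU$.
\end{lemma}

\begin{proof}
We may assume that the weights are $(1,0)$ or $(1,-1)$. Let $R=\kk[[\pi]]$. In the first case put $\Lambda=R[s]$ and
$I=(\pi s)$. In the second put $\Lambda=R[s,s']/(ss'-\pi)$ and $I=(\pi)$. Then $\Spec\Lambda/I$ consists of the bases of
the two legs glued at the origin.

Write $\cM=[X/\GL_N]$. A homogeneous basis of the central fibre of an equivariant vector bundle on the base of a leg
lifts to a homogeneous basis of the bundle. So both legs lift to maps to $X$, through the same point and equivariant for
the same cocharacter of $\GL_N$. By Sumihiro's theorem \cite{Sum}, this point has a $\Gm$-invariant affine neighbourhood
$\Spec S$, which contains both images. We obtain a graded homomorphism $S\to\Lambda/I$.

Since $S$ is smooth, it lifts successively to every $\Lambda/I^j$. The lifts can be taken graded, because the degree zero
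part of a lift across a square-zero ideal is again a lift. Each graded part of $\Lambda$ is complete for the $I$-adic
filtration, so we get a graded homomorphism $S\to\Lambda$. This is a map from $\Theta_R$ or $\ST_R$ to $\cM$ that sends $0$
to $C$ and the complement of $0$ into $\cU$.

By Theorem~\ref{thm:quoted}(c), the restriction to the complement also extends to a map into $\cU$. The two extensions agree,
since $\cM$ has affine diagonal and $0$ has codimension two in a regular stack.
\end{proof}

\begin{lemma}\label{lem:rigid}
Consider a family over $R=\kk[[\pi]]$ with special fibre $C'\in\cU$ and geometric generic fibre $C''\rightsquigarrow C_0$.
Suppose that $C_0$ belongs to an irreducible family of $\Gm$-curves that meets $\cU$. If $C_0$ has an $A_m$-point of negative
weight, then $C'$ has an $A_m$-point.
\end{lemma}

\begin{proof}
We have $C''\in\cU$ by openness, and the irreducible family provides a leg of weight $0$ at $C_0$ with general fibre in $\cU$.
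So $C_0\in\cU$ by Lemma~\ref{lem:twolegs}. After a finite extension of $R$ we get a map $\Theta_R\setminus0\to\cU$, which extends
over $0$. Its central fibre has a leg of weight $0$ with general fibre $C_0$, and a leg of weight $1$ with general fibre $C'$.

Along the first leg, the given point $q\in C_0$ specializes to a singular point $q_0$. The relative $T^1$ is a finite graded
$R$-module that commutes with base change, so every weight of $T^1_q$ occurs in $T^1_{q_0}$. By the description of these weights
in the proof of Lemma~\ref{lem:persist}, $q_0$ has negative weight. Hence it persists along both legs. The first leg shows that it
has type $A_m$, and the second that $C'$ has a point of this type.
\end{proof}

\section{The substack of admissible curves}\label{sec:adm}

This section proves that $\cU_{g,n}^r$ is open, and that it is maximal in the following sense.

\begin{theorem}\label{thm:max}
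Let $g\ge2$ and $r\le2g-5$. If an open substack $\cU\subset\cM$ contains $\cU_{g,n}^r$ and has a separated good moduli space, then
$\cU=\cU_{g,n}^r$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:maxself}, \ref{lem:maxchains} and \ref{lem:maxtails} exclude from $\cU$ each configuration in
Definition~\ref{def:adm}.
\end{proof}

\begin{definition}\label{def:adm}
A \emph{stop} is a singular point of type $A_1$ or $A_r$. The following configurations in a curve $C\in\cM$ are \emph{forbidden}.
\begin{enumerate}
\item[(t)] A \emph{tail}: a piece of even type $2\le m<r$ whose end lies over a marking or an odd singular point.
\item[(c)] A \emph{chain} of length $l\ge1$: disjoint pieces $H_1,\dots,H_l$ of odd types $3\le m_i<r$, and non-separating odd
singular points $q_0,\dots,q_l$, such that the ends of $H_i$ lie over $q_{i-1}$ and $q_i$, and $q_0$ and $q_l$ are stops. We allow
$q_0=q_l$ if $l\ge2$, and then call the chain \emph{closed}.
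\item[(e)] For $n=0$: an $A_h$-point with $h>g$ whose complement is a piece.
\item[(e$'$)] For $n=0$: a piece of odd type at least $3$ whose complement is a smooth rational curve, and whose ends lie over a node
and an $A_h$-point with $h>g$.
\end{enumerate}
A curve is \emph{admissible} if it has no forbidden configuration, and $\cU_{g,n}^r$ is the locus of admissible curves. As in
\cite{GMP2}, we make the exception $\cU_{1,1}^r=\cM_{1,1}^r$, for which there is nothing to prove.
\end{definition}

\subsection{Openness of the admissible locus}
Configurations (t), (c) and (e) correspond to the conditions $(t_r)$, $(c_r)+(d_r)$ and $(e_r)$ of \cite[Definition~3.4]{GMP2}. (A closed
chain in \cite{GMP2} has a non-nodal joint. If it has length one, it is closed at an $A_r$-point and falls under (e).) Those conditions allow,
in place of $\widehat H$, any hyperelliptic curve with a smooth fixed point or a pair of smooth conjugate points. We first check that this makes
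no difference.

\begin{lemma}\label{lem:leaf}
Let $Y$ be an unpointed hyperelliptic $A$-stable curve of genus $\gamma+1$, where $2\le2\gamma<r$, and let $o\in Y$ be a fixed point of the
involution. Suppose that $V=Y\setminus o$ is isomorphic to an unmarked open subset of $C\in\cM$ with connected complement. Then $V$ is a piece, or $C$
contains a tail or a chain.
\end{lemma}

\begin{proof}
Let $\phi\colon Y\to T$ be the quotient. If $T$ is irreducible, then $V$ is a piece. Otherwise let $T_0$ be a leaf of the tree $T$, with node $z$. Then
$H=\phi^{-1}(T_0\setminus z)$ is a piece. The fibre over $z$ is either a pair of conjugate nodes or a single $A_{2d-1}$-point. In the second case the
involution acts by $-1$ on both branches, so the branches of $T$ meet with multiplicity $\lceil d/2\rceil$, and $d\le2$. In both cases, stability forces $H$
to have type at least $2$.

Thus every leaf has a connected preimage of positive genus. There are at least two leaves, so we can choose $T_0$ with $o\notin H$, and $Y\setminus H$ is
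connected of positive genus. It follows that $H$ has type at most $2\gamma<r$. Moreover $C\setminus H$ is a connected curve, since $C\setminus V$ is connected. So
$H$ is a tail of $C$, or a chain of length one between two nodes.
\end{proof}

\begin{remark}\label{rem:printed}
A curve violates one of the conditions of \cite{GMP2} if and only if it contains (t), (c) or (e).

Only one direction needs an argument. Genus zero occurs only in $(e_r)$ and is covered by Example~\ref{ex:large}. Any other hyperelliptic curve in those conditions has
genus $\gamma$ with $2\le2\gamma<r$. Pinch its fixed point to a cusp, or glue its conjugate points to a node. The resulting hyperelliptic curve $Y$ is stable, unless
the conjugate points lie on two rational components attached by one node each. In that case delete these components. What is left violates $(c_r)$ and gives a stable $Y$.
Now apply Lemma~\ref{lem:leaf}.

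A curve of kind (e$'$) is a limit of curves of kind (e): cut at the $A_h$-point, smooth the node while keeping $\widehat H$ constant, and glue again. But if its piece is smooth
and $h<r$, it contains none of (t), (c), (e). For example, take an elliptic curve and a line meeting in a node and an $A_5$-point, with $g=4$ and $r=6$. If $h=r$, then (e$'$) is a
chain. Together with Proposition~\ref{prop:open}, this shows that $\cU_{g,n}^r$ is the interior of the locus of \cite{GMP2}, and that the two differ exactly in the range stated in
the introduction.

Theorem~\ref{thm:max} implies the same statement for the larger locus. So does the proof of Theorem~\ref{thm:complete}, because it produces (e$'$) only when it starts from (e$'$).
\end{remark}

\begin{proposition}\label{prop:open}
The locus $\cU_{g,n}^r$ is open in $\cM$.
\end{proposition}

\begin{proof}
The complement is swept out by finitely many families of finite type, obtained by varying the pieces, the rest of the curve and the gluing data. So it is constructible, and we show that it
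is closed under specialization. Every curve in it is a specialization of one containing (t), (c) or (e) with smooth pieces. Let $\cC$ be a family over $R=\kk[[\pi]]$, with special fibre $C$,
whose generic fibre has such a configuration. We may assume that the configuration and all components are defined over the fraction field.

\emph{Step 1: normalizing.} Formally locally, $\cC$ is $y^2=G^2F$, where $G,F\in R[x]$ are Weierstrass polynomials and $F$ is squarefree. Its normalization $y^2=F$ is again a family of
$A$-curves. For each piece, let $\cH$ be the corresponding part of the normalization, and let $E\subset\cH$ be the closure of the divisor at infinity. Then $\cH\setminus E$ is an unmarked
open subset of $\cC$. Its complement has connected fibres, by Zariski's connectedness theorem.

In cases (t) and (c), a singular point under an end lies on two components, so $F=1$ at its limit. Hence $\cH$ is smooth over $R$ along $E$. The points $q_i$ keep their types unless two of
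them collide. Colliding points lie on the same two components, so they lie under the two ends of one piece. In case (e), put the singular section at $x=0$. Then $E=\{x=0\}$, and the limit
point has type $A_{h'}$ with $h'\ge h$. In all cases $E$ is a relative Cartier divisor of degree $2$.

Let $\gamma$ be the genus of $\cH$. If $\gamma\le0$, we are in case (e) with $h\ge2g-1$, and Example~\ref{ex:large} applies to $C$. (If $h'=2g-1$, the point is non-separating because $\cH$ has
connected fibres.) So assume $\gamma\ge1$.

\emph{Step 2: the limit of a piece.} By stability of $C$, the bundle $\omega(E)$ has positive degree on every component of the special fibre of $\cH$, except on smooth rational components that meet
the rest in one node and have $E$-degree $1$. Call these \emph{sprouts}, and contract them. Then collapse $E$ to a section $o$. Locally this replaces $y^2=F$, with $E=\{x=0\}$, by $y^2=x^2F$.

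We obtain a family of $A$-stable curves of genus $\gamma+1$. Its generic fibre is hyperelliptic, with $o$ fixed. By Theorem~\ref{thm:quoted}(b), the same holds for the special fibre $Y$. By
Lemma~\ref{lem:leaf}, we may assume that each of the open subsets $V=Y\setminus o$ of $C$ is a piece.

\emph{Step 3: reassembling.} In case (e) without sprouts, $V$ is the complement of the $A_{h'}$-point, so $C$ is of kind (e). In all other cases the contracted family is smooth along $E$, so
$\widehat V$ has genus $\gamma$. If some $V$ has only one end, it is a tail.

Otherwise no ends collide, and the pieces and the attaching points keep their types. Each end of each $V$ either lies over its attaching point, or is joined by a node to a sprout through that point. In
case (e), one sprout gives (e$'$) and two sprouts give a chain of length one. In case (c), let $j$ be the first index such that $j=l$ or $V_j$ has a sprout at $q_j$. Let $i\le j$ be the last index such
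that $i=1$ or $V_i$ has a sprout at $q_{i-1}$. Then $V_i,\dots,V_j$ is a chain.
\end{proof}

\subsection{Self-attached curves}
For the rest of this section, $\cU$ is as in Theorem~\ref{thm:max}. The admissibility of our test curves follows from the next remark.

\begin{remark}\label{rem:check}
The closure of a piece of type at least $2$ is either irreducible of positive arithmetic genus or, for odd type only, a union of two smooth rational curves. Removing one or two general points from a smooth curve
of genus at least $2$ never gives a piece. Since $r\le2g$, a tail ends at a separating point. So an irreducible curve can only be forbidden by (e). A reducible curve of kind (e) or (e$'$) with a non-rational
component has exactly two components, which meet twice.
\end{remark}

\begin{lemma}\label{lem:maxself}
No curve in $\cU$ is of kind \textup{(e)} or \textup{(e$'$)}.
\end{lemma}

\begin{proof}
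By openness it suffices to treat (e). Let $C^+\in\cU$ consist of an $A_h$-point and a piece of type $m=2g-h$. Then $5\le m<g<h\le r$. Giving both speed $1$, we get $C^+\rightsquigarrow C_0$, where $C_0$ consists of
one or two rational components through an $A_m$-point and an $A_h$-point. Such curves form an irreducible family: there is only one if $m$ is even, and if $m$ is odd they are parametrized by the ratio of the two
gluing scalars.

Let $C^-$ consist of an $A_m$-point and a smooth piece of type $h$. It is admissible since $m<g$. For a suitable gluing, Construction~\ref{con:deg} degenerates it to the same curve $C_0$ with the inverse action. So
$C_0\in\cU$ by Lemma~\ref{lem:twolegs}.

Now take $f$ squarefree of degree $h$ with $f(0)\ne0$, and consider the double covers of $\bP^1$ given by $y^2=x^{m+1}(x-\pi)f(x)$. The generic fibre is of the same form as $C^-$. The special fibre is irreducible and its
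only singularity is an $A_{m+1}$-point. It is admissible since $m+1\le g$. This contradicts Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{Attached chains}
We describe a curve by a word listing its parts in order. The letter $H_m$ is a piece of type $m$, and a bar is a node. The letter $A_m$ is a singular point joining its two neighbours or, if $m$ is even, lying on its only
neighbour. Each $P$ is a rational component with no further special points. Finally, $D$ is a connected curve carrying all the markings. If $D$ appears twice, it is the same curve. We call $D$ \emph{general} if it is general
together with its markings and attaching points.

We start with nodal attachments, treating tails at the same time.

\begin{lemma}\label{lem:nodal}
No curve in $\cU$ has the form $D\nd H_m$ or $D\nd H_m\nd D$ with $2\le m<r$.
\end{lemma}

\begin{proof}
Let $C^+$ be such a curve. By openness we may assume that $D$ is smooth and general. Its genus is $g-\lceil m/2\rceil\ge3$. Let $C^-$ be $D$ with an $A_m$-point created at the attaching points. It is admissible. With speed $1$, the
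curves $C^+$ and $C^-$ both degenerate to
\[
C_0=D\nd PA_m\qquad\text{or}\qquad C_0=D\nd PA_mP\nd D,
\]
with inverse actions. So $C_0\in\cU$ by Lemma~\ref{lem:twolegs}. As $D$ varies among smooth pointed curves, the curves $C_0$ form an irreducible family.

Let $C'$ be an irreducible curve with general pointed normalization whose only singularity is an $A_{m+1}$-point. As $m+1\le r\le2g-5$, the normalization has genus at least $2$, so $C'$ is admissible. Deform its singularity by
$y^2=x^{m+1}(x-\pi)$. The generic fibre is irreducible with a single singular point, of type $A_m$. It degenerates to a member of the above family in which this point has weight $-1$. This contradicts Lemma~\ref{lem:rigid}.
\end{proof}

\begin{lemma}\label{lem:maxchains}
No curve in $\cU$ contains a chain.
\end{lemma}

\begin{proof}
Among all chains in curves of $\cU$, take one of least length $l$, in a curve $C$. Then none of $q_1,\dots,q_{l-1}$ is a stop.

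Suppose that $q_0$ has type $A_r$, and let $D$ be the normalization of $C$ at $q_0$. It is connected of genus $g-(r+1)/2\ge2$. Choosing only the point $q_0$ in Construction~\ref{con:deg} gives $C\rightsquigarrow D\nd PA_rP\nd D$, with
unstable components contracted. Deforming $D$ to a general smooth curve gives a leg of weight $0$ with admissible general fibre. By Lemma~\ref{lem:twolegs}, the limit lies in $\cU$. It contains the same chain, with a node in place of $q_0$. The
same applies to $q_l$, so we may assume that $q_0$ and $q_l$ are nodes.

Now $l\ge2$ by Lemma~\ref{lem:nodal}. By openness, $\cU$ contains a curve
\[
C^+=D\nd H_{m_1}A_{k_1}\cdots H_{m_{l-1}}A_{k_{l-1}}H_{m_l}\nd D
\]
with $D$ smooth and $3\le k_i<r$. If the chain is closed, we take for $D$ an unmarked line, which is contracted wherever it is unstable. If it is not closed, $D$ has positive genus or a marking. Put
\begin{align*}
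C^-&=D\,A_{m_1}H_{k_1}\cdots A_{m_{l-1}}P\nd H_{k_{l-1}}A_{m_l}\,D,\\
C_0&=D\nd PA_{m_1}PA_{k_1}\cdots PA_{m_{l-1}}P\nd PA_{k_{l-1}}PA_{m_l}P\nd D,
\end{align*}
with all $H_{k_i}$ smooth. In both $C^+$ and $C^-$, give speed $2$ to the parts indexed by $k_{l-1}$ and $m_l$, and speed $1$ to the other indexed parts. Both curves then degenerate to $C_0$, with inverse actions. The atoms at
$A_{m_1},\dots,A_{m_{l-1}}$ form a chain of length $l-1$ in $C_0$. So Lemma~\ref{lem:twolegs} gives a contradiction, provided that $C^-$ can be chosen admissible.

By Remark~\ref{rem:check}, only a chain could be forbidden in $C^-$. The displayed node is the only stop, so some piece of such a chain has $P$ in its closure. The component meeting $P$ at $A_{m_{l-1}}$ is then rational and unmarked. This forces $l=2$
and the original chain to be closed. In that case $2g=m_1+k_1+m_2-1$, and $k_1<r\le2g-5$ gives $m_1+m_2>6$. Reversing the chain if necessary, we have $m_1\ge5$. With the twisted gluing of Example~\ref{ex:twisted} at $A_{m_1}$, the curve $C^-$ is admissible.
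\end{proof}

\subsection{Attached tails}

\begin{lemma}\label{lem:maxtails}
No curve in $\cU$ contains a tail.
\end{lemma}

\begin{proof}
Otherwise, by openness, $\cU$ contains a curve $C^+=D\,A_k\,H_m$ with $k$ odd, $m$ even, $2\le m<r$, $H_m$ smooth, and $D$ smooth and general. Lemma~\ref{lem:nodal} gives $k\ge3$.

\emph{The case $m=2$.} Here $D$ has genus $g-(k+1)/2\ge2$. Deform the singularity by $y^2=x^{k-1}(x-\pi)^2$. An elliptic curve minus any two points is a piece of type $3$, so the generic fibre is $D'A_{k-2}H_3\nd D'$ with $D'$ smooth. If $k=3<r$, this
contradicts Lemma~\ref{lem:nodal}. Otherwise, with speed $1$, the generic fibre degenerates to
\[
D'\nd PA_3P\nd D'\quad(k=r=3)\qquad\text{or}\qquad D'\nd PA_{k-2}PA_3P\nd D'\quad(k\ge5).
\]
For general $D'$ these curves are admissible. In the first, the atom has type $r$. In the second, the only stops are the two nodes, and the three lines between them cannot be grouped in pairs. The last node has weight $-1$. So Lemma~\ref{lem:rigid} says that
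$C^+$ has a node, which is false.

\emph{The case $m\ge4$.} By the first case, $D$ is not an unmarked elliptic curve. Put
\[
C^-=D\nd H_k\nd PA_m,\qquad C_0=D\nd PA_kP\nd PA_m,
\]
with $H_k$ smooth and with the twisted gluing at $A_m$ in $C^-$. If $D$ is a line with at most one marking, contract it in both curves.

The only odd points of $C^-$ are separating nodes, so by Remark~\ref{rem:check} only a tail could be forbidden. Neither $D$ nor $PA_m$ gives one. The closure of $H_k$ could give one only if $D$ is an unmarked line. But then $k\ge5$ by stability of $C^+$, so $\widehat H_k$
has genus at least $2$, and it is attached at a point that is not a Weierstrass point. Hence $C^-$ is admissible.

Give speed $2$ to the parts indexed by $k$, and speed $1$ to those indexed by $m$. Then $C^+$ and $C^-$ degenerate to $C_0$ with inverse actions. So $C_0\in\cU$ by Lemma~\ref{lem:twolegs}, contradicting Lemma~\ref{lem:nodal}.
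\end{proof}

\section{Valuative criteria for $\cU_{g,n}^r\subset\cM_{g,n}^r$}\label{sec:complete}

In this section $g$, $n$ and $r$ are arbitrary. Call a chain \emph{minimal} if none of $q_1,\dots,q_{l-1}$ is a stop. Every chain contains a minimal one.

Let $H$ be a piece of odd type $m\ge3$ in a $\Gm$-curve, with ends over singular points. The representation $H^0(\widehat H,\cO(E))/\kk$ is spanned by $x$, which has a simple pole at both ends. So the two ends have the same weight. The branches of a non-nodal singular point
also have the same weight. Therefore, in a tail, a minimal chain, or a configuration (e) or (e$'$), all ends of all pieces have a common weight $-a$. We call $a$ the \emph{weight} of the configuration.

\begin{theorem}\label{thm:complete}
The inclusion $\cU_{g,n}^r\subset\cM_{g,n}^r$ is $\Theta$-complete and $\mathsf S$-complete.
\end{theorem}

\begin{proof}
Restrict a map from $\Theta_R$ or $\ST_R$ to $\cM$ to the two axes through $0$. After completing and extending the residue field, we get two legs at the same $\Gm$-curve $C$. The first has weight $1$, and the second has weight $0$ or $-1$. Assuming that $C$ contains a forbidden
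configuration, we must find one in the general fibre of one of the legs.

Fix a kind of configuration that occurs in $C$: tails, minimal chains, (e) or (e$'$). \emph{Among the configurations of this kind, choose one whose weight $a$ has the largest absolute value, with $a\ge0$ if possible.} If $a\ge0$, take the first leg. If $a<0$, take the second leg and
invert the action. In either case, we now have a leg of weight $\eps$ and a configuration of weight $a$ with $a,\eps\ge0$ and $a+\eps>0$, such that
\begin{equation}\tag{$*$}\label{eq:ext}
\text{no configuration of the same kind has weight at most }-(a+\eps).
\end{equation}
For $\eps=1$ this is the maximality of $|a|$. For $\eps=0$ it also uses the rule for breaking ties. Lemmas~\ref{lem:tail}, \ref{lem:chain} and \ref{lem:self} show that the general fibre $C'$ of this leg is not admissible.
\end{proof}

In the three lemmas below, we keep the configuration and the leg chosen in this proof.

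\subsection{The condition on tails}

\begin{lemma}\label{lem:tail}
If the chosen configuration is a tail, then $C'$ contains a tail or is of kind \textup{(e)}.
\end{lemma}

\begin{proof}
Let $H$ be the tail, of type $m<r$. By Lemma~\ref{lem:pieces}, $C'$ contains a piece of type $m$. This piece is a tail, unless $H$ has a pad $P$ whose second fixed point $q'$ is an even singular point, say of type $A_h$.

In that case $C=H\cup P$ and $n=0$. The atom at $q'$ is a piece of type $h$ that ends at a node, and $q'$ has weight $-b\le-(a+\eps)$. By \eqref{eq:ext} this atom is not a tail, so $h=r>m$. Since $m+h=2g$, we get $h>g$, and $C'$ is of kind (e).
\end{proof}

\subsection{The condition on chains}

\begin{lemma}\label{lem:chain}
If the chosen configuration is a minimal chain, then $C'$ contains a chain or is of kind \textup{(e)}.
\end{lemma}

\begin{proof}
Define a \emph{padded chain} in the same way as a minimal chain, with the following changes. The ends of every piece must have weight at most $-a$, so that Lemma~\ref{lem:pieces} applies to it. An end of a piece may be joined to the adjacent point $q_i$ through a pad, with $q_i$ as second fixed
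point. Length one with $q_0=q_1$ is allowed if there is a pad.

The chosen chain is a padded chain. Let $\Gamma$ be a padded chain with the largest number of components. Its inner points $q_i$ are not nodes, so they persist. We claim that $q_l$ persists too. By symmetry, the same then holds for $q_0$.

Suppose that $q_l$ does not persist. By Lemma~\ref{lem:pieces}(i), it is a node at an end of $H_l$, and its other branch has weight $b\ge a+\eps>0$ and lies on a pad $P_0$. This branch is not in $\Gamma$, since the branches of $\Gamma$ at $q_0$ and $q_l$ have weight at most $0$. Starting from
$v_0=q_l$, follow the sequence
\[
v_0,\ P_0,\ v_1,\ P_1,\ \dots,\ v_s,\ P_s,\ v_{s+1}
\]
up to the next stop $v_{s+1}$. Here $v_{i+1}$ is the second fixed point of the rational component $P_i$, and $P_{i+1}$ is the other component through $v_{i+1}$. Each $v_{i+1}$ is an odd singular point, because otherwise $v_0$ would be separating. By (W1), $v_i$ has weight $(-1)^ib$ for $1\le i\le s$.
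Each $P_i$ has only two special points, so the sequence cannot repeat without returning to $v_0$, and it does reach a stop. It does not enter $\Gamma$, which meets the rest of $C$ only in stops.

If $s$ is odd, the atoms at $v_1,v_3,\dots,v_s$ form a minimal chain from $v_0$ to $v_{s+1}$, of weight $-b\le-(a+\eps)$. This contradicts \eqref{eq:ext}. If $s$ is even, adding the pad $P_0$ and the atoms at $v_2,v_4,\dots,v_s$ to $\Gamma$ gives a larger padded chain, ending at $v_{s+1}$. This
contradicts the choice of $\Gamma$, and the claim follows.

So all the $q_i$ persist. They remain non-separating, since normalizing along any one of them gives a family with connected reduced central fibre. By Lemma~\ref{lem:pieces}(ii), they are joined in $C'$ by disjoint pieces of the same types as those of $\Gamma$. These form a chain, unless $l=1$ and
$q_0=q_1$. In that case $\Gamma$ has a pad, so the stop $q_0$ is not a node and has type $A_r$. Its complement in $C'$ is a piece of type $m<r$ with $m+r=2g$. So $C'$ is of kind (e).
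\end{proof}

\subsection{The condition on self-attached curves}

\begin{lemma}\label{lem:self}
If the chosen configuration is of kind \textup{(e)}, then so is $C'$. If it is of kind \textup{(e$'$)}, then $C'$ is of kind \textup{(e)} or \textup{(e$'$)}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pieces}, the $A_h$-point persists and the piece deforms to a piece. This settles (e). In case (e$'$), if the node does not persist, then the rational component is a pad and $C'$ is of kind (e). If it persists, then this component deforms to a smooth rational curve and $C'$ is of
kind (e$'$).
\end{proof}

Proposition~\ref{prop:open} and Theorems~\ref{thm:max} and \ref{thm:complete} together prove the Main Theorem.

\end{document}
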